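\documentclass[a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SAW}{{\mathcal S}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tint}{\tau_{\mathrm{int}}}

\begin{document}
\title{Monte Carlo methods with proven cost for calculating the critical exponent $\gamma$ of self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best estimate of the exponent $\gamma$ for three-dimensional self-avoiding walks assumes an asymptotic form for the number of walks $c_N$, and also relies on unproved properties of the pivot algorithm. We give methods that need only the asymptotic form. The first estimates $c_N$ to small relative error $\varepsilon$ in time $O(N^2\varepsilon^{-2})$, and yields $\gamma$ to accuracy $\delta$ in time $O(\delta^{-4})$. The second generates an exactly uniform $N$-step walk in mean time $O(N^{1+\gamma})$. This answers a question of Sokal under the usual scaling hypothesis, and removes the initialization bias of Clisby's scale-free method. Our results concern the method of calculation; we report no new numerical value of $\gamma$.

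\bigskip
\noindent\textbf{Keywords} self-avoiding walk; critical exponent; Monte Carlo; dimerization; exact sampling
\end{abstract}

\section{Introduction}

Let $\SAW_N$ be the set of $N$-step self-avoiding walks (SAWs) on $\Z^3$, that is, nearest-neighbour paths from the origin which visit no site twice, and let $c_N=|\SAW_N|$. The growth constant $\mu=\lim c_N^{1/N}$ exists and $c_N\ge\mu^N$~\cite{MS}. The universal exponent $\gamma$ is defined through the expected behaviour
\begin{equation}
c_N=A\mu^N N^{\gamma-1}\left(1+bN^{-\Delta_1}+O(N^{-1})\right).
\label{eq:asym}
\end{equation}
The known upper bounds on $\Z^3$ have the form $c_N\le\mu^Ne^{o(\sqrt N)}$~\cite{Hutch,APPP}, so every determination of $\gamma$ has to assume something like (\ref{eq:asym}).

The most precise estimate is Clisby's $\gamma=1.15695300(95)$~\cite{C17}, and the correction exponent is estimated to be $\Delta_1=0.528(8)$~\cite{CD}. Clisby measured the probability that two SAWs can be concatenated, using a scale-free variant of the pivot algorithm~\cite{MaSo,C10}. Beyond (\ref{eq:asym}), his calculation requires that the Markov chain has reached equilibrium and that its autocorrelation time is short. The numerical evidence for both is good, but we know of no polynomial bound on either time scale, even given (\ref{eq:asym}).

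Rigorous consequences of the scaling hypothesis are known for two other algorithms. For the Berretti--Sokal chain~\cite{BS}, Sokal and Thomas~\cite{ST} bounded the autocorrelation time by order $N^{1+\gamma}$, and Randall and Sinclair~\cite{RS} built self-testing polynomial-time algorithms for approximate sampling and counting on a chain of this kind. At that price per sample, relative error $\varepsilon$ costs $N^{1+\gamma}\varepsilon^{-2}$ or more. Dimerization~\cite{Suz,Alex} is exact but takes time $N^{O(\log N)}$. Sokal asked whether, in dimension at most four, any static algorithm produces exactly uniform SAWs in polynomial mean time~\cite[Sec.~4.3]{Sokal}.

Here we improve on both bounds. We lower the cost of estimating $c_N$ to $O(N^2\varepsilon^{-2})$ for $\varepsilon\le N^{1-\gamma}$, and deduce estimators of $\gamma$ and $\mu$ with proven cost. We also give an exact sampler with mean time $O(N^{1+\gamma})$. Neither algorithm is told the value of $\mu$, $\gamma$ or $A$. The first is unbiased and the second is exact whether or not (\ref{eq:asym}) is true.

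\subsection{Outline of paper}

Sec.~\ref{sec:method} states our assumptions and the algorithms. Sec.~\ref{sec:results} contains the theorems and their proofs. Sec.~\ref{sec:discussion} compares the bounds with earlier ones and explains what remains open.

\section{Method}
\label{sec:method}

\subsection{Assumptions and conventions}

Put $a_n=c_n\mu^{-n}\ge1$, with $c_0=1$, and $\zeta=\gamma-1$. We use three hypotheses, each of which implies the one before.
\begin{itemize}
\item[(H0)] $a_n$ is bounded by a polynomial in $n$.
\item[(H1)] $K^{-1}(n+1)^\zeta\le a_n\le K(n+1)^\zeta$ for all $n\ge0$, where $K\ge1$ and $0\le\zeta<1/4$.
\item[(H2)] Equation (\ref{eq:asym}) holds with $\gamma<5/4$ and $1/4\le\Delta_1\le1$.
\end{itemize}
The estimates quoted above lie well inside these ranges. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the constants in the hypothesis.

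Arithmetic on reals, uniform random numbers and table look-ups have unit cost. A walk of $s$ steps can thus be tested for self-avoidance in time $O(s)$. We regard a walk $\omega$ as a sequence of steps, and write $\omega_I$ for the steps with indices in an interval $I$. If $\omega$ is self-avoiding then so is $\omega_I$. The uniform distribution on $\SAW_n$ is denoted $\PP_n$.

\subsection{Pooled dimerization for counting walks}
\label{sec:pool}

Ordinary dimerization discards both halves after a failed concatenation. We instead keep a pool of candidates for each part of the walk and reuse them.

Let $N$ be a power of two and let $M\ge1$. A \emph{block} is an interval obtained from $\{1,\dots,N\}$ by repeated halving, the whole interval included. For each block $v$ we build a list of equally weighted SAWs of length $|v|$. Let $\eta_v(\omega)$ be the total weight of the copies of $\omega$ in the list, and let $Z_v=\sum_\omega\eta_v(\omega)$.
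\begin{enumerate}
\item If $|v|=1$, list the six possible steps, each with weight 1.
\item If $|v|=s\ge2$, build the lists of its halves $v_1$ and $v_2$ independently. If either is empty, so is the list of $v$.
\item Otherwise draw $m_s=\lceil Ms^{-1/4}\rceil$ pairs, with one entry from each list, uniformly and with replacement. Concatenate each pair, and keep the self-avoiding results with weight $Z_{v_1}Z_{v_2}/m_s$.
\end{enumerate}
The output is $\hat c_N=Z_{\{1,\dots,N\}}$. There are $N/s$ blocks of length $s$, each costing $O(sm_s)$, so the total time is $O(NM+N\log N)$.

This is an instance of divide-and-conquer sequential Monte Carlo, whose unbiasedness and large-population limits are known~\cite{Lind,KCJ}. It evaluates a telescoping product of concatenation probabilities, as Clisby did with the pivot algorithm in~\cite{C13}. Our contribution is a variance bound that is uniform in $N$.

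\subsection{Estimators for $\gamma$ and $\mu$}
\label{sec:estimators}

Compute $\hat c_n$ for $n=N,2N,4N,8N,16N$ with $M=N^3$, and set
\begin{equation}
g_n=\log_2\frac{\hat c_{2n}^{\,3}}{\hat c_n^{\,2}\,\hat c_{4n}},\qquad
D_1=g_N-g_{2N},\qquad D_2=g_{2N}-g_{4N}.
\end{equation}
Thus $g_n$ compares the concatenation probabilities at lengths $n$ and $2n$. Let $\hat\rho$ be the point of $[1/2,2^{-1/4}]$ nearest to $D_2/D_1$, with $\hat\rho=1/2$ if $D_1=0$. Our estimator is a truncated Aitken extrapolation,
\begin{equation}
\hat\gamma=1+g_N-\frac{D_1}{1-\hat\rho}.
\end{equation}
For the growth constant we take $M=N^{3/2}$ and $\hat\mu=(\hat c_N\hat c_{4N}/\hat c_{2N}^{\,2})^{1/N}$. If some $\hat c_n$ vanishes, the estimators may be given any value.

\subsection{A branching algorithm for exact sampling}
\label{sec:trial}

Now let $N$ be any positive integer, and fix parameters $z,\theta\in(0,1]$ and $T\ge N$. Consider the following random rooted tree. Each vertex of depth less than $N$ has a Poisson number of children with mean $z$ in each of the six lattice directions, all independently. Vertices of depth $N$ are called \emph{leaves}, and carry independent marks uniform on $[0,1]$.

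Each downward path in the tree spells a lattice walk. A vertex is \emph{live} if the path to it from the root spells a SAW. The live vertices form a randomly pruned enumeration of SAWs, as in~\cite{RR}.

Choosing the live leaf with the smallest mark would be biased, because the competition that a leaf faces depends on the shape of its walk. We remove this dependence by enlarging the competition. Let $u$ be a live leaf, with ancestral path $u_0,\dots,u_N=u$. A vertex $w$ off this path has a last ancestor $u_k$ on it. Call $w$ a \emph{rival} of $u$ if the path \emph{from $u_k$} to $w$ spells a SAW. Call $u$ a \emph{winner} if
\begin{itemize}
\item[(i)] its mark is at most $\theta$,
\item[(ii)] its mark is smaller than that of every rival leaf, and
\item[(iii)] it has at most $T$ rivals.
\end{itemize}
Every live vertex off the ancestral path is a rival. So only the live leaf with the smallest mark can win, and if it does there are at most $T+N+1$ live vertices. The following \emph{trial} therefore finds the winner whenever there is one. It generates and stores the tree only as needed.
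\begin{enumerate}
\item Explore the live vertices depth first. Fail as soon as there are more than $T+N+1$.
\item Take the live leaf $u$ with the smallest mark. Fail if there is none, or if its mark exceeds $\theta$.
\item Explore the rivals of $u$ in the same tree. Fail as soon as (ii) or (iii) is violated. Otherwise output the walk spelled by $u$.
\end{enumerate}
A trial takes time $O(T)$ in the worst case.

The closest earlier idea we know is that of Andrieu et al.~\cite{ACDR}, who bound the side branches of a branching system uniformly over a distinguished path and then couple from the past; see also~\cite{LDL}. There are also general reductions from approximate counting to exact sampling~\cite{JVV}, but their exactness depends on having a valid error bound as input.

\section{Results and analysis}
\label{sec:results}

\subsection{Short blocks of a long walk}

Pooled dimerization uses uniform $s$-step walks as proposals for the blocks of an $N$-step walk, so we need to compare these two distributions.

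\begin{lemma}
\label{lem:gaps}
Assume (H1). Let $I_1,\dots,I_k$ be $k\ge1$ disjoint nonempty intervals in $\{1,\dots,n\}$, and let $\sigma_j\in\SAW_{|I_j|}$. Then
\[
\PP_n(\omega_{I_j}=\sigma_j\text{ for all }j)\le K^2\prod_{j=1}^k K(n/k)^\zeta\mu^{-|I_j|}.
\]
\end{lemma}

\begin{proof}
The remaining steps form $k+1$ gaps of lengths $\ell_0,\dots,\ell_k\ge0$, each of which must be filled by a SAW. The probability is therefore at most
\[
\frac{c_{\ell_0}\cdots c_{\ell_k}}{c_n}=\frac{a_{\ell_0}}{a_n}\prod_{j=1}^k a_{\ell_j}\mu^{-|I_j|}.
\]
By (H1), $a_{\ell_0}/a_n\le K^2$. Since $\sum_{j=1}^k(\ell_j+1)\le n$, the inequality of arithmetic and geometric means gives $\prod_{j=1}^k a_{\ell_j}\le K^k(n/k)^{\zeta k}$.
\end{proof}

For a block $v$ of length $s$, let $h_v(\sigma)=c_s\PP_N(\omega_v=\sigma)$ be the density of its law with respect to $\PP_s$. The second moment of this density is
\[
H_v=c_s\sum_{\sigma\in\SAW_s}\PP_N(\omega_v=\sigma)^2=\int_0^\infty p_v(t)\,dt,
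\qquad p_v(t)=\PP_N\big(h_v(\omega_v)>t\big).
\]
Lemma~\ref{lem:gaps} with $k=1$ gives $H_v\le Cs^\zeta N^\zeta$. The next lemma shows that the factor $N^\zeta$ disappears on averaging over $v$. This is the source of our gain over $N^{1+\gamma}$.

\begin{lemma}
\label{lem:blocks}
Assume (H1). For each block length $s$, $\ \sum_{|v|=s}H_v\le C(N/s)\,s^{2\zeta}$.
\end{lemma}

\begin{proof}
Let $L=N/s$. Fix $t>0$, put $\lambda(t)=\sum_{|v|=s}p_v(t)\le L$, and suppose that $\lambda=\lambda(t)>0$. Each element of $E_v=\{\sigma:h_v(\sigma)>t\}$ has probability greater than $t/c_s$, so $|E_v|\le c_sp_v(t)/t$. Let $J$ count the blocks of length $s$ with $\omega_v\in E_v$. It has mean $\lambda$ under $\PP_N$.

Take $k=\max(1,\lfloor\lambda\rfloor)$, so that $k\le L$ and $\lambda\le2k$. Summing Lemma~\ref{lem:gaps} over sets of $k$ blocks and over their contents gives
\begin{equation}
\E\binom Jk\le K^2\left(\frac{Ka_s(N/k)^\zeta}{t}\right)^k\frac{\lambda^k}{k!}
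\le\left(\frac{eK^3a_s(N/k)^\zeta}{t}\cdot\frac\lambda k\right)^k.
\label{eq:upper}
\end{equation}

On the other hand, $\E\binom Jk\ge(\lambda/k)^k$. For $k=1$ this is an equality. For $k\ge2$, apply Jensen's inequality to the convex function that equals $\binom xk$ for $x\ge k-1$ and vanishes otherwise. Then note that $\binom\lambda k=\prod_{j<k}\frac{\lambda-j}{k-j}\ge(\lambda/k)^k$, because $\lambda\ge k$.

Put $t_0=eK^3a_ss^\zeta\le Cs^{2\zeta}$. Comparing the lower bound with (\ref{eq:upper}) gives $t\le t_0(L/k)^\zeta\le t_0(L/k)^{1/2}$. Hence $\lambda(t)\le2k\le2L(t_0/t)^2$, and
\[
\sum_{|v|=s}H_v=\int_0^\infty\lambda(t)\,dt\le Lt_0+\int_{t_0}^\infty2L(t_0/t)^2\,dt=3Lt_0.\qedhere
\]
\end{proof}

\subsection{Variance of pooled dimerization}

\begin{theorem}
\label{thm:count}
We always have $\E\hat c_N=c_N$. Under (H1) there are constants $C_0,C$ such that, for all powers of two $N$ and all $M\ge C_0N^\gamma$,
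\begin{equation}
\frac{\var(\hat c_N)}{c_N^2}\le C\left(\frac NM+\frac{N^{2\gamma}}{M^2}\right).
\label{eq:var}
\end{equation}
In particular, relative root-mean-square error $\varepsilon\le1$ takes time $O(N^2\varepsilon^{-2}+N^{1+\gamma}\varepsilon^{-1})$. This is $O(N^2\varepsilon^{-2})$ when $\varepsilon\le N^{1-\gamma}$.
\end{theorem}

\begin{proof}
Let $v$ have length $s\ge2$ and halves $v_1,v_2$, and let $\omega\in\SAW_s$ have halves $\omega_1,\omega_2$. Given nonempty lists for the halves, each draw equals $\omega$ with probability
\[
q(\omega)=\frac{\eta_{v_1}(\omega_1)\,\eta_{v_2}(\omega_2)}{Z_{v_1}Z_{v_2}}.
\]
So $\eta_v(\omega)$ has conditional mean $\eta_{v_1}(\omega_1)\eta_{v_2}(\omega_2)$, and this remains true if a list is empty. By independence and induction, $\E\eta_v(\omega)=1$. This proves the first claim.

We expand the second moment according to where two walks coincide, in the manner of~\cite{CDG}. Define
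\[
Q_v(\omega,\omega')=\E[\eta_v(\omega)\eta_v(\omega')],\qquad
R_v(\omega)=\sum_{\omega'}Q_v(\omega,\omega')=\E[Z_v\eta_v(\omega)].
\]
The product of the numbers of draws equal to $\omega$ and to $\omega'$ has conditional mean $m_s(m_s-1)q(\omega)q(\omega')+m_sq(\omega)\mathbf 1_{\omega=\omega'}$. Therefore
\begin{equation}
Q_v(\omega,\omega')\le Q_{v_1}(\omega_1,\omega_1')\,Q_{v_2}(\omega_2,\omega_2')
+\frac{R_{v_1}(\omega_1)R_{v_2}(\omega_2)}{m_s}\,\mathbf 1_{\omega=\omega'}.
\label{eq:rec}
\end{equation}

For $|v|=s\ge2$ put
\[
x_v=\frac{4c_{s/2}^2}{c_sm_s}\le\frac{Cs^{\zeta+1/4}}{M},\qquad y_v=KN^\zeta a_sx_v,\qquad Y=\sum_{|v|\ge2}y_v.
\]
With $s$ running over powers of two,
\begin{equation}
Y\le\frac{CN^{\gamma}}{M}\sum_s s^{2\zeta-3/4}\le\frac{CN^\gamma}{M}.
\label{eq:Y}
\end{equation}
Choose $C_0$ so large that $K^2(e^Y-1)\le1$. In particular $Y<1$.

We claim that $R_u\le2c_{|u|}$ for every block $u$. If $|u|=1$, then $Q_u=1$ and $R_u=c_1$. Otherwise, suppose that the claim holds for all proper sub-blocks of $u$. For every $v\subseteq u$, the last term of (\ref{eq:rec}) is then at most $x_vc_{|v|}\mathbf 1_{\omega=\omega'}$. Iterating down to single steps gives
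\begin{equation}
Q_u(\omega,\omega')\le\sum_F\ \prod_{v\in F}x_vc_{|v|}\,\mathbf 1_{\omega_v=\omega'_v},
\label{eq:expand}
\end{equation}
where $F$ runs over families of disjoint blocks $v\subseteq u$ with $|v|\ge2$, including the empty family. Sum over $\omega'$ and divide by $c_{|u|}$. By Lemma~\ref{lem:gaps}, a nonempty $F$ contributes at most $K^2\prod_{v\in F}y_v$, so the families of size $k$ contribute at most $K^2Y^k/k!$. Hence $R_u/c_{|u|}\le1+K^2(e^Y-1)\le2$, which proves the claim.

Now take $u=\{1,\dots,N\}$, sum (\ref{eq:expand}) over both walks, and divide by $c_N^2$. The empty family contributes 1, and $F=\{v\}$ contributes exactly $x_vH_v$. We bound the larger families as before, and obtain
\[
\frac{\var(\hat c_N)}{c_N^2}\le\sum_{|v|\ge2}x_vH_v+K^2(e^Y-1-Y)
\le\frac{CN}{M}\sum_s s^{3\zeta-3/4}+K^2Y^2,
\]
using Lemma~\ref{lem:blocks}. The sum over $s$ is bounded because $\zeta<1/4$, and (\ref{eq:Y}) completes the proof of (\ref{eq:var}). For the time bound, take $M$ to be a large multiple of $N\varepsilon^{-2}+N^\gamma\varepsilon^{-1}$.
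\end{proof}

The term $N/M$ is sharp for this estimator. Given only the totals $Z_v$ with $|v|=2$, the mean of $\hat c_N$ is $c_N\prod_{|v|=2}(Z_v/c_2)$. These $N/2$ factors are independent, with mean 1 and variance $1/(5m_2)$. Thus $\var(\hat c_N)/c_N^2\ge N/(10m_2)$.

\subsection{Accuracy of the estimators for $\gamma$ and $\mu$}

\begin{theorem}
\label{thm:gamma}
Assume (H2), and fix $\alpha>0$. There is a constant $C$ such that, for all large powers of two $N$, each of the bounds
\[
|\hat\gamma-\gamma|\le CN^{-1},\qquad|\hat\mu-\mu|\le CN^{-5/4}
\]
holds with probability at least $1-\alpha$. The running times are $O(N^4)$ and $O(N^{5/2})$. Accuracy $\delta$ therefore costs $O(\delta^{-4})$ for $\gamma$ and $O(\delta^{-2})$ for $\mu$.
\end{theorem}

\begin{proof}
For $M=N^3$ the right side of (\ref{eq:var}) is $O(N^{-2})$ at each of the five lengths. By Chebyshev's inequality, with probability at least $1-\alpha$ all five estimates have relative error $O(1/N)$. On this event, substitute (\ref{eq:asym}). The factors $A$ and $\mu$ cancel, leaving
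\begin{equation}
g_n=\zeta+b'n^{-\Delta_1}+O(1/N),\qquad n=N,2N,4N,
\label{eq:g}
\end{equation}
for a constant $b'$, which may be zero.

Let $\rho=2^{-\Delta_1}\in[1/2,2^{-1/4}]$. Then (\ref{eq:g}) gives
\[
g_N-\frac{D_1}{1-\rho}=\zeta+O(1/N),\qquad D_2-\rho D_1=O(1/N).
\]
Projection onto an interval containing $\rho$ cannot increase the distance to $\rho$, so $|D_1|\,|\hat\rho-\rho|\le|D_2-\rho D_1|$. Both $\rho$ and $\hat\rho$ are bounded away from 1. Replacing $\rho$ by $\hat\rho$ therefore changes $D_1/(1-\rho)$ by $O(1/N)$, which proves the first bound.

For $M=N^{3/2}$ we have $M\ge C_0(4N)^\gamma$ once $N$ is large. The right side of (\ref{eq:var}) is $O(N^{-1/2})$, since $\gamma<5/4$. Also (\ref{eq:asym}) gives $c_Nc_{4N}/c_{2N}^2=\mu^N(1+O(N^{-1/4}))$. Hence $\hat\mu^N=\mu^N(1+O(N^{-1/4}))$ with probability at least $1-\alpha$, and we take $N$th roots.
\end{proof}

\subsection{Exactness and cost of the branching algorithm}

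Write $\chi=\sum_{n=0}^Nc_nz^n$, which is the mean number of live vertices.

\begin{lemma}
\label{lem:trial}
For any parameters, a trial outputs each element of $\SAW_N$ with the same probability. Its mean time is $O(\chi+\theta c_Nz^NN\chi)$. If $T\ge4N\chi$, it succeeds with probability at least
\[
\tfrac12\,c_Nz^N\min\big(\theta,\tfrac1{4\chi}\big).
\]
\end{lemma}

\begin{proof}
A Poisson variable $X$ with mean $z$ satisfies $\E[Xf(X-1)]=z\,\E f(X)$. In other words, summing over a distinguished child in a given direction produces a factor $z$, and leaves the other children with their original law.

Fix $\omega\in\SAW_N$ and apply this identity in each of the $N$ generations; this is the standard spine decomposition~\cite{LPP}. It shows that the mean of a sum over the leaves spelling $\omega$ is $z^N$ times the mean of the summand at the leaf $u_N$ of the following tree. Take a path $u_0,\dots,u_N$ spelling $\omega$, and give $u_N$ a uniform mark. At each $u_k$ with $k<N$, root an independent copy of the random marked tree with depth $N-k$.

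The rivals of $u_N$ that branch off at $u_k$ are exactly the vertices, other than $u_k$, that are live \emph{within the $k$th copy}. Thus (i)--(iii) depend only on the copies and the mark of $u_N$, and their joint probability $P$ does not depend on $\omega$. The mean number of winners spelling $\omega$ is $z^NP$. As there is at most one winner, this is also the probability of the output $\omega$.

In the same tree, the mean number of rival leaves is $\sum_{k<N}c_{N-k}z^{N-k}\le\chi$, and the mean number of all rivals is at most $N\chi$. Suppose $u_N$ has mark $x\le\min(\theta,1/(4\chi))$ and $T\ge4N\chi$. By Markov's inequality, (ii) fails with probability at most $x\chi\le1/4$, and (iii) fails with probability at most $N\chi/T\le1/4$. Integrating over $x$ and summing over $\omega$ gives the bound on the success probability.

Steps 1 and 2 take mean time $O(\chi)$. To bound step 3, charge every live leaf with mark at most $\theta$ an amount $N$ plus its number of rivals. By the decomposition above, the mean total charge is at most $\theta c_Nz^N(N+N\chi)$.
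\end{proof}

\begin{theorem}
\label{thm:exact}
There are algorithms, with $N$ as their only input, whose output is exactly uniform on $\SAW_N$ and whose mean running time is
\begin{itemize}
\item[(a)] $O(N^{1+\gamma})$, if (H1) holds;
\item[(b)] polynomial in $N$, if (H0) holds.
\end{itemize}
Part (b) holds on any infinite, connected, vertex-transitive lattice of finite degree.
\end{theorem}

\begin{proof}
Both algorithms run rounds with $T=N^2,2N^2,4N^2,\dots$ and stop at the first successful trial. A trial that has been started is always completed. Its parameters, and the decision to start it, depend only on earlier randomness. By Lemma~\ref{lem:trial}, the output is therefore exactly uniform.

(a) Let $n$ be the power of two in $[N,2N)$. Each round begins by computing fresh estimates $\hat c_n$ and $\hat c_{2n}$ with $M=T/N$, and ends at once if either is zero. Otherwise it sets
\[
z=\min\Big(1,(\hat c_n/\hat c_{2n})^{1/n}\Big),\qquad
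\theta=\min\Big(1,\frac{\hat c_{2n}}{N\hat c_n^{\,2}}\Big),
\]
and starts new trials for as long as their accumulated time is below $T$. A round costs $O(T)$.

Let $T\ge C_1N^{1+\gamma}$ with $C_1$ large. By Theorem~\ref{thm:count}, with probability at least $7/8$ both estimates are within a factor of 2 of the truth. In that case (H1) gives $(z\mu)^n\asymp1$, and hence $(z\mu)^j\asymp1$ uniformly for $j\le n$. It follows that
\[
c_Nz^N\asymp N^\zeta,\qquad\chi\asymp N^\gamma,\qquad\theta\asymp N^{-\gamma},
\]
with constants independent of $C_1$, and so $T\ge4N\chi$ if $C_1$ is large enough. By Lemma~\ref{lem:trial}, a trial has mean time $O(N^\gamma)$ and succeeds with probability at least $1/(CN)$. By Wald's identity, the mean time up to the first success is $O(N^{1+\gamma})$. For large $C_1$, this time is below $T$ with probability at least $7/8$.

Each such round therefore fails with probability at most $1/4$. Since the cost only doubles from one round to the next, the mean total time is $O(N^{1+\gamma})$.

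(b) Let $\Omega$ be the degree of the lattice, and take the directions at a vertex of the tree to be the edges at the endpoint of its walk. By transitivity, the numbers of live vertices in a copy have the same law wherever it is rooted, so Lemma~\ref{lem:trial} is unchanged.

In each round, take $\theta=1$ and run $T$ trials for every $z=i/(\Omega N)$ with $1\le i\le\Omega N$. This costs $O(NT^2)$. Since $1\le\mu\le\Omega$, one of these values satisfies $1\le z\mu\le1+1/N$. For that value, $c_Nz^N\ge1$ and $\chi\le\bar\chi:=e\sum_{j\le N}a_j$. Once $T\ge4N\bar\chi$, the round fails with probability at most $\exp(-T/(8\bar\chi))$. Summing over rounds gives mean time $O(N^3\bar\chi^2)$, which is polynomial under (H0).
\end{proof}

On the honeycomb lattice, a recent preprint~\cite[Sec.~3, ``Full-box susceptibility'']{OAI} shows that $\sum\mu^{-|\omega|}$, taken over all SAWs from a given vertex that stay in a box of side $H$, is bounded by a polynomial in $H$. An $n$-step walk stays in a box of side $O(n)$, so this implies (H0). Granting that result, Theorem~\ref{thm:exact}(b) answers Sokal's question on the honeycomb lattice with no scaling hypothesis.

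\subsection{The scale-free pivot method without initialization bias}

In~\cite{C17}, $B$ is the indicator that two $N$-step SAWs, joined by an extra bond, form a SAW. Its mean is $B_N=c_{2N+1}/(6c_N^2)$. One step of the ``log+'' chain applies random lattice symmetries to both walks, and then attempts a pivot on one of them at a site drawn from a log-uniform distribution. Let $\tint$ be the integrated autocorrelation time of $B$.

\begin{corollary}
\label{cor:pivot}
Start the log+ chain from two independent outputs of Theorem~\ref{thm:exact}(a), and let $\bar B$ be the average of $B$ over $m$ steps. For every $m$,
\[
\E\bar B=B_N,\qquad\frac{\var(\bar B)}{B_N^2}\le\frac{1+2\tint}{mB_N}.
\]
\end{corollary}

\begin{proof}
The chain is stationary from the start, which gives the mean. The two parts of a step have symmetric transition matrices. They commute, because conjugation by a lattice symmetry permutes the possible pivots. So the chain is reversible, and the autocorrelation at lag $j$ is $\int\xi^j\,d\nu(\xi)$ for a probability measure $\nu$ on $[-1,1]$. Then
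\[
\frac{m\var(\bar B)}{\var(B)}=\int\Big(1+2\sum_{j=1}^{m-1}(1-j/m)\xi^j\Big)\,d\nu(\xi).
\]
The integrand is at most $(1+\xi)/(1-\xi)$ for $\xi\ge0$. For $\xi<0$ it is at most 1, since the terms of the sum alternate in sign and decrease in size. Finally, $2\tint=\int\frac{1+\xi}{1-\xi}\,d\nu$ and $\var(B)\le B_N$.
\end{proof}

Under (H2), $\log_2(B_n/B_{2n})$ has an expansion of the form (\ref{eq:g}), so the extrapolation of Sec.~\ref{sec:estimators} applies to these averages too. Matching the statistical error to the $O(1/N)$ remainder in (\ref{eq:asym}) takes $O((1+\tint)N^{1+\gamma})$ pivot attempts. The exact initialization costs $O(N^{1+\gamma})$, so at this precision it does not change the order of the cost.

\section{Discussion and conclusion}
\label{sec:discussion}

Table~\ref{tab:cost} collects the bounds. In the column for earlier methods, the last two entries are what results from charging $N^{1+\gamma}$ for each independent sample~\cite{ST,RS}, with $N\asymp1/\delta$ and $\varepsilon\asymp\delta$ in the last row. The final column assumes that $\tint$ and the time per pivot attempt are both $O(\log N)$, as the data of~\cite{C17,C10} suggest.

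\begin{table}[ht]
\caption{Running times under the scaling hypothesis.}
\label{tab:cost}
\begin{center}
\begin{tabular}{llll}
\hline
Task & Earlier, proved & This work & Pivot, conjectured\\
\hline
Exactly uniform walk & $N^{O(\log N)}$ & $N^{1+\gamma}$ & not exact\\
$c_N$ to relative error $\varepsilon\le N^{1-\gamma}$ & $N^{1+\gamma}\varepsilon^{-2}$ & $N^2\varepsilon^{-2}$ & $N^2\varepsilon^{-2}$\\
$\gamma$ to accuracy $\delta$ & $\delta^{-3-\gamma}$ & $\delta^{-4}$ & $\delta^{-1-\gamma}\log^2(1/\delta)$\\
\hline
\end{tabular}
\end{center}
\end{table}

For $c_N$, and likewise for $\mu$, the proved cost now has the order expected of the pivot method of~\cite{C13}. For $\gamma$ a gap remains. We have run no computer experiment, and we do not sharpen the value $1.15695300(95)$. Theorem~\ref{thm:gamma} frees the calculation from every assumption about dynamics, but its cost is well above the conjectured cost of the scale-free method. Its constant also depends on the remainder in (\ref{eq:asym}), so it does not by itself supply a numerical error bar. Corollary~\ref{cor:pivot} keeps the speed of the scale-free method and removes the assumption of equilibration, but the conjecture $\tint=O(\log N)$ is still open.

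Our analysis suggests where the gap could be narrowed. The term $N/M$ in (\ref{eq:var}) comes from the shortest blocks, whose fluctuations act like a small error in $\mu$. We expect most of this error to cancel in the ratio $Z_v/(Z_{v_1}Z_{v_2})$, which estimates the concatenation probability directly. A proof would require a version of Lemma~\ref{lem:blocks} comparing the laws of a block in walks of lengths $N$ and $2N$, and we do not know how to obtain one from (\ref{eq:asym}) alone.

\end{document}
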